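\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\uLeg}{\widetilde{\mathcal{L}}}
\newcommand{\dspec}{\mathrm{d}_{\mathrm{spec}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[An elementary proof of $C^1$-local flatness]{An Elementary Proof of the
$C^1$-Local Flatness of the Legendrian Spectral Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D10, 57R17, 58B20}
\keywords{Orderability, Legendrian isotopies, spectral distance, invariant cones}

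\begin{abstract}
We give a short proof of the formula of Allais and Arlove for the order
spectral selectors of two $C^1$-close Legendrians in an orderable isotopy
class. In a Weinstein chart the order is described by a convex cone of
functions, and the symmetries of the $1$-jet bundle force it to be the cone of
non-negative functions. Neither spectrality nor Morse theory is used. For
connected Legendrians the proof needs only the definitions.
\end{abstract}

\maketitle

\section{Introduction}

An orderable Legendrian isotopy class carries a spectral distance, introduced
independently by Nakamura \cite{Nak} and by Allais and Arlove \cite{AAsel}. In
\cite{AAflat}, Allais and Arlove proved that in a Weinstein chart this distance
is locally the uniform distance between functions. Their proof rests on the two
main properties of the order spectral selectors obtained in \cite{AAsel},
spectrality and non-degeneracy.

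In this article we determine the order itself in a Weinstein chart. This can be
done by hand, and the selectors are then read off from their definition.

\subsection{$C^1$-flatness}

Let $(M,\ker\alpha)$ be a cooriented contact manifold, where $\alpha$ has a
complete Reeb flow. Let $O$ be either the isotopy class $\Leg$ of a closed
Legendrian submanifold or its universal cover $\uLeg$. The relation $\preceq$,
the Weinstein parametrizations, the selectors $\ell_\pm^\alpha$ and the
(pseudo-)distance $\dspec^\alpha$ are recalled in Section~\ref{sec:prelim}.

\begin{thm}[{\cite[Theorem~1.1]{AAflat}}]\label{thm}
Assume that $O$ is orderable, and let $\Phi:U\to O$ be any $\alpha$-Weinstein
parametrization centered at any $\Lambda\in O$. Then the zero function has a
$C^2$-neighborhood $U'\subset U$ such that, for all $f,g\in U'$,
\[
\ell_+^\alpha(\Phi(f),\Phi(g))=\max(f-g),\qquad
\ell_-^\alpha(\Phi(f),\Phi(g))=\min(f-g).
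\]
Hence $\dspec^\alpha(\Phi(f),\Phi(g))=\max|f-g|$, and $(O,\dspec^\alpha)$ is
$C^1$-locally flat.
\end{thm}

We deduce it from the following description of the order.

\begin{prop}\label{prop}
Under the same assumptions, let $W\subset U$ be any convex $C^2$-neighborhood
of the zero function. Then, for all $f,g\in W$,
\[
\Phi(f)\preceq\Phi(g)\iff f\leq g\text{ everywhere}.
\]
\end{prop}

For connected Legendrians, the usual setting for orderability
\cite[Section~4]{CN16}, \cite{Nem}, our proofs quote no result about the
selectors. Connectedness is not explicitly assumed in \cite{AAflat} (but see
Remark~\ref{rem:conn}), so we also treat disconnected Legendrians. In that case
only, we keep one of the inputs of \cite{AAflat}, the non-degeneracy property
of \cite{AAsel}.

The answer given in \cite{AAflat} to a question of Nemirovski
\cite[Question~2.4]{Nem} follows at once from the proposition.

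\begin{cor}[{\cite[Corollary~1.4]{AAflat}}]
If $O$ is orderable, every isotopy $(\Lambda_t)$ in $O$ satisfying
$\Lambda_t\preceq\Lambda_s$ for all $t\leq s$ is non-negative.
\end{cor}

\begin{proof}
Near any given time, write $\Lambda_t=\Phi(f_t)$ with $f_t\in W$. By
Proposition~\ref{prop}, $f_t$ is pointwise non-decreasing in $t$, so the
Hamiltonian $\partial_tf_t$ is non-negative.
\end{proof}

\subsection{Discussion}

The proof in \cite{AAflat} is the only earlier proof of Theorem~\ref{thm} that
we know. It uses spectrality to see that $\ell_+^\alpha(\Phi(f),\Lambda)$ is a
critical value of $f$, and then Sard's theorem and the continuity of the
selectors to see that this value is homogeneous in $f$. The value is identified
for Morse functions by means of non-degeneracy and of a cut-off with prescribed
critical values. The general case follows by density. Here no Reeb chord or
critical point appears. The only contact geometry is the cutting off of a
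Hamiltonian, a step which \cite[Lemma~3.3]{AAflat} also needs.

Several of our ingredients come from earlier work. For the zero section of a
$1$-jet bundle, Proposition~\ref{prop} was proved with generating functions by
Chernov and Nemirovski \cite[Corollary~5.4]{CN10}. The argument closest to ours
is Nemirovski's \cite[Lemma~2.5]{Nem}, which treats Legendrian spheres. He
moves a pair of graphs by a contact isotopy until the two are exchanged,
contradicting antisymmetry, and he shows that this exchange is impossible
unless the Legendrian is a homology sphere. Spreading a strict inequality over
a manifold by finitely many diffeomorphisms is an idea of Eliashberg and
Polterovich \cite{EP}, applied to Legendrian loops in
\cite[Proposition~4.5]{CN16}.

What we add is the observation that the local order is given by a convex cone
which is stable under multiplication by positive \emph{functions}. This
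stability is a relative of the invariance of the sign of the selectors
\cite[Lemma~3.2]{AAsel}. It makes the positive part of a function negligible,
so that the spreading argument applies to functions that change sign, and no
exchange is needed.

\subsection*{Organization of the article}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:proof}
proves Proposition~\ref{prop} for connected Legendrians and derives
Theorem~\ref{thm} from it. Section~\ref{sec:disc} replaces the one paragraph in
which connectedness is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

The class $\Leg$ carries the $C^1$-topology. The Hamiltonian of a Legendrian
isotopy parametrized by embeddings $(j_t)$ is $\alpha(\partial_tj_t)$, and the
isotopy is \emph{non-negative} if its Hamiltonian is. Isotopies in $\uLeg$ are
the continuous lifts of isotopies in $\Leg$. For $\Lambda_0,\Lambda_1\in O$,
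the notation $\Lambda_0\preceq\Lambda_1$ means that some non-negative isotopy
in $O$ goes from $\Lambda_0$ to $\Lambda_1$. This relation is reflexive and
transitive, and $O$ is \emph{orderable} if it is also antisymmetric.

A contact isotopy $(\psi_t)$ of $M$ with $\psi_0=\id$ acts on $\Leg$, and on
$\uLeg$ by path lifting. Since $\psi_1^*\alpha$ is a positive multiple of
$\alpha$, we have
\begin{equation}\label{eq:inv}
\Lambda_0\preceq\Lambda_1\iff\psi_1\Lambda_0\preceq\psi_1\Lambda_1 .
\end{equation}

\subsection{Weinstein parametrizations}

Let $N\subset M$ be the submanifold underlying $\Lambda\in O$. Equip
$J^1N=T^*N\times\R$ with $\alpha_0=\ud z-p\cdot\ud q$, and write $j^1f$ for the
graph of the $1$-jet of $f\in C^\infty(N,\R)$. Let $\Psi$ be a diffeomorphism
from an open neighborhood of $N$ onto an open set $V\subset J^1N$ which
identifies $N$ with the zero section and satisfies $\Psi^*\alpha_0=\alpha$. Let
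$U$ be a $C^2$-neighborhood of $0$ with $j^1f\subset V$ for all $f\in U$. The
associated \emph{$\alpha$-Weinstein parametrization centered at $\Lambda$} is
the map $\Phi(f)=\Psi^{-1}(j^1f)$ on $U$ or, if $O=\uLeg$, its continuous lift
with $\Phi(0)=\Lambda$. It is injective. For a smooth path $(f_t)$ in $U$, the
isotopy $(\Phi(f_t))$ has Hamiltonian $\partial_tf_t$.

\subsection{Order spectral selectors}

Let $(\phi_t^\alpha)$ be the Reeb flow. The selectors are
\begin{align*}
\ell_+^\alpha(\Lambda_1,\Lambda_0)
 &=\inf\{t\in\R\mid\Lambda_1\preceq\phi_t^\alpha\Lambda_0\},\\
\ell_-^\alpha(\Lambda_1,\Lambda_0)
 &=\sup\{t\in\R\mid\phi_t^\alpha\Lambda_0\preceq\Lambda_1\},
\end{align*}
and $\dspec^\alpha=\max\{\ell_+^\alpha,-\ell_-^\alpha\}$. The Reeb flow has
Hamiltonian $1$, so
\begin{equation}\label{eq:reeb}
\phi_t^\alpha\Lambda_0\preceq\phi_s^\alpha\Lambda_0\qquad\text{for }t\leq s .
\end{equation}

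\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Fix a convex $C^2$-neighborhood $W\subset U$ of $0$. For $f,g\in W$ we
abbreviate $\Phi(f)\preceq\Phi(g)$ to $f\preceq g$. The segment from $f$ to $g$
has Hamiltonian $g-f$, so
\begin{equation}\label{eq:easy}
f\leq g\implies f\preceq g .
\end{equation}

\begin{lem}\label{lem:move}
Let $a_t:N\to(0,\infty)$, $b_t:N\to\R$ and $\sigma_t\in\mathrm{Diff}(N)$ be
smooth families, $t\in[0,1]$, with $(a_0,b_0,\sigma_0)=(1,0,\id)$. Put
$T_tu=(a_tu+b_t)\circ\sigma_t^{-1}$. If $T_tf$ and $T_tg$ lie in $W$ for all
$t$, then
\[
f\preceq g\iff T_1f\preceq T_1g .
\]
\end{lem}

\begin{proof}
The operator $T_t$ acts on $1$-jets by the diffeomorphism
\[
\tau_t(q,p,z)=\bigl(\sigma_t(q),\
(a_tp+z\,\ud a_t+\ud b_t)\circ(\ud_q\sigma_t)^{-1},\ a_tz+b_t\bigr),
\]
where $a_t$, $b_t$ and their differentials are evaluated at $q$. We have
$\tau_t(j^1u)=j^1(T_tu)$ and $\tau_t^*\alpha_0=a_t\alpha_0$, so $(\tau_t)$ is a
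contact isotopy of $J^1N$. Its trajectories starting on $j^1f\cup j^1g$ fill a
compact subset of $V$. Multiply its contact Hamiltonian by a function which is
compactly supported in $V$ and equal to $1$ near this subset. Pulled back by
$\Psi$ and extended by zero, the product generates a contact isotopy $(\psi_t)$
of $M$ with
\[
\psi_t\Phi(f)=\Phi(T_tf),\qquad\psi_t\Phi(g)=\Phi(T_tg).
\]
These equalities also hold in $\uLeg$, by uniqueness of path lifting. Now apply
\eqref{eq:inv}.
\end{proof}

Consider the set
\[
C=\{h\in C^\infty(N,\R)\mid 0\preceq sh\text{ for all small enough }s>0\}.
\]
By definition it is stable under multiplication by positive constants.

\begin{lem}\label{lem:cone}
The set $C$ has the following properties.
\begin{enumerate}
\item For $f,g\in W$, one has $f\preceq g$ if and only if $g-f\in C$.
\item If $h,h'\in C$, then $h+h'\in C$.
\item If $h\in C$, then $(ah)\circ\sigma^{-1}\in C$ for every smooth function
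$a>0$ and every diffeomorphism $\sigma$ of $N$ isotopic to the identity.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take any $s>0$ with $s(g-f)\in W$, and put $T_tu=(1-t)u+ts(u-f)$. Then
$T_tf$ runs along the segment from $f$ to $0$, and $T_tg$ along the segment
from $g$ to $s(g-f)$. Both segments lie in $W$. By Lemma~\ref{lem:move},
$f\preceq g$ if and only if $0\preceq s(g-f)$.

(2) For small $s>0$, (1) gives $-sh\preceq0\preceq sh'$. By transitivity and
(1) again, $s(h+h')\in C$.

(3) Put $T_tu=(a^tu)\circ\sigma_t^{-1}$, where $(\sigma_t)$ is an isotopy from
$\id$ to $\sigma$. The family $(T_th)_{t\in[0,1]}$ is $C^2$-bounded, so for
small $s>0$ all the functions $T_t(sh)=sT_th$ lie in $W$. As $T_t0=0$,
Lemma~\ref{lem:move} turns $0\preceq sh$ into $0\preceq sT_1h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop} for connected $N$]
By \eqref{eq:easy} and Lemma~\ref{lem:cone}(1), it suffices to show that every
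$h\in C$ is non-negative.

Suppose that $h\in C$ is negative at some point. As $N$ is connected, a
diffeomorphism isotopic to the identity can take this point to any other. By
Lemma~\ref{lem:cone}(3) and compactness, there are therefore
$h_1,\dots,h_k\in C$ and $m>0$ such that $\min_ih_i(q)\leq-m$ for all $q\in N$.
Fix $\lambda>k/m$. By Lemma~\ref{lem:cone}(2) and (3),
\[
w=\sum_{i=1}^ke^{-\lambda h_i}h_i\in C .
\]
The number $xe^{-\lambda x}$ is at most $1/\lambda$ for all $x\in\R$, and at
most $x$ for $x\leq0$. Hence $w\leq-m+k/\lambda<0$ everywhere. For small $s>0$
we now have $0\preceq sw$ because $w\in C$, and $sw\preceq0$ by
\eqref{eq:easy}. Since $\Phi(sw)\neq\Phi(0)$, this contradicts orderability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Fix a Riemannian metric on $N$ and use the $C^2$-norm
$\|f\|=\max|f|+\max|\ud f|+\max|\nabla\ud f|$. Choose $r>0$ such that
$W=\{\|f\|<3r\}$ is contained in $U$, and set $U'=\{\|f\|<r\}$.

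Let $f,g\in U'$. For all $|t|<2r$ we have $g+t\in W$. As the Reeb field of
$\alpha_0$ is $\partial_z$, it follows that $\phi_t^\alpha\Phi(g)=\Phi(g+t)$.
For these $t$, Proposition~\ref{prop} gives
\begin{align*}
\Phi(f)\preceq\phi_t^\alpha\Phi(g)&\iff t\geq\max(f-g),\\
\phi_t^\alpha\Phi(g)\preceq\Phi(f)&\iff t\leq\min(f-g).
\end{align*}
Both thresholds lie in $(-2r,2r)$, so by \eqref{eq:reeb} and transitivity the
two equivalences hold for all $t\in\R$. The formulas now follow from the
definition of $\ell_\pm^\alpha$.
\end{proof}

\section{The case of disconnected Legendrians}\label{sec:disc}

Connectedness served only to show that the elements of $C$ are non-negative.
Without it, we obtain this from the following case of the non-degeneracy
property, which is stated for closed Legendrians in
\cite[Theorem~1.1, item~6]{AAsel}:
\begin{itemize}
\item[(ND)] If $O$ is orderable and
$\ell_+^\alpha(\Lambda_1,\Lambda_0)=\ell_-^\alpha(\Lambda_1,\Lambda_0)=0$, then
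$\Lambda_0$ and $\Lambda_1$ have the same underlying submanifold.
\end{itemize}
Note also that $\ell_-^\alpha\leq\ell_+^\alpha$ when $O$ is orderable.
Otherwise we would have
$\phi_s^\alpha\Lambda_0\preceq\Lambda_1\preceq\phi_t^\alpha\Lambda_0$ with
$t<s$. By \eqref{eq:reeb} and antisymmetry, the Reeb isotopy of $\Lambda_0$
would be constant on $[t,s]$, although its Hamiltonian is $1$.

\begin{proof}[Proof of Proposition~\ref{prop} for arbitrary $N$]
Suppose that $h\in C$ is negative somewhere. Choose a non-zero smooth function
$\rho\geq0$ supported in $\{h<0\}$, so small that $u=-\rho h$ lies in $W$. Then
$u\geq0$ and $u\neq0$. For $\eta>0$, Lemma~\ref{lem:cone}(3) gives
$\eta h-u=(\eta+\rho)h\in C$. For small $\eta$, Lemma~\ref{lem:cone}(1) and
\eqref{eq:easy} then yield
\[
0\preceq u\preceq\eta h\preceq\eta\max h .
\]
Since $\Phi(\eta\max h)=\phi^\alpha_{\eta\max h}\Lambda$, we get
\[
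0\leq\ell_-^\alpha(\Phi(u),\Lambda)\leq\ell_+^\alpha(\Phi(u),\Lambda)
\leq\eta\max h .
\]
Letting $\eta\to0$ and applying (ND) gives $u=0$, a contradiction.
\end{proof}

The deduction of Theorem~\ref{thm} is unchanged.

\begin{rem}\label{rem:conn}
For disconnected Legendrians we take (ND) as published, as does \cite{AAflat},
and we do not reprove it. Its local form is itself a consequence of
Theorem~\ref{thm}.

Connectedness does appear to be a tacit convention of \cite{AAflat}, because
the equivalence between orderability and finiteness of the selectors recalled
in \cite[Theorem~2.2]{AAflat} requires it. Indeed, let $K$ be a small
Legendrian unknot in $\{p<0\}\subset J^1S^1$. Rotating the base gives a
non-constant non-negative loop based at $j^10\sqcup K$, so the class of this
link is not orderable. Its selectors are nevertheless finite, because the class
of $j^10$ is orderable. Under that convention, Section~\ref{sec:proof} is the
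whole proof.
\end{rem}

\end{document}
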